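\documentclass[fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}

\title{Arithmetical completeness theorems for recursively enumerable modal logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}[thm]{Claim}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lo}[1]{\mathsf{#1}}
\newcommand{\PA}{\mathsf{PA}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\PL}{\mathsf{PL}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Thm}{\mathsf{Th}}
\newcommand{\PR}{\mathrm{Pr}_T}
\newcommand{\PRR}{\mathrm{Pr}_T^{\mathrm{R}}}
\newcommand{\Prf}{\mathrm{Prf}_T}
\newcommand{\Prov}{\mathrm{Prov}_T}
\newcommand{\Proof}{\mathrm{Proof}_T}
\newcommand{\Fml}{\mathrm{Fml}}
\newcommand{\Var}{\mathrm{Var}}
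\newcommand{\gn}[1]{\ulcorner#1\urcorner}
\newcommand{\num}{\overline}
\newcommand{\LA}{\mathcal{L}_A}
\newcommand{\C}{\mathcal{C}}
\newcommand{\RE}{\textup{\textsc{RE}}}
\newcommand{\RM}{\textup{\textsc{RM}}}
\newcommand{\MP}{\textup{\textsc{MP}}}
\newcommand{\Nec}{\textup{\textsc{Nec}}}
\newcommand{\Ros}{\textup{\textsc{Ros}}}
\newcommand{\Rfl}{\textup{\textsc{Ref}}}

\begin{document}

\maketitle

\begin{abstract}
We determine which recursively enumerable modal logics are provability logics of provability predicates.
A consistent monotonic logic of this kind is the provability logic of a predicate satisfying the monotonicity condition $\mathbf{M}$ if and only if guarded fixed-point equations can be added to it conservatively; for the theory $\PA$ itself, the rule $\Box A/A$ must be allowed in the derivations.
The same holds with any recursively enumerable set of modal rules in place of $\mathbf{M}$.
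For a class of rules including the usual derivability conditions, we obtain $\Sigma_1$ predicates and, in the presence of the Rosser rule, Rosser predicates.
As applications, we settle five open cases: $\lo{EN4}$, $\lo{ENP4}$, $\lo{END4}$, and $\lo{MND4}$ are provability logics of $\Sigma_1$ provability predicates, whereas $\lo{ECN4}$ is not the provability logic of any provability predicate.
\end{abstract}

\section{Introduction}

Which forms of the second incompleteness theorem hold for a provability predicate $\PR(x)$ of a theory $T$ depends on the derivability conditions that the predicate satisfies.
When $\Box$ is read as $\PR(x)$, these conditions become modal axioms and rules, and the modal principles verifiable in $T$ form the provability logic $\PL(\PR)$.
Solovay \cite{Sol} proved that this logic is $\GL$ for the canonical predicate of a $\Sigma_1$-sound theory.
For other predicates it need not even be normal.

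Kogure and Kurahashi \cite{KK} studied predicates satisfying the following condition.
\begin{description}
\item[$\mathbf{M}$:] If $T \vdash \varphi \to \psi$, then $T \vdash \PR(\gn{\varphi}) \to \PR(\gn{\psi})$.
\end{description}
They proved that each of the monotonic logics $\lo{MN}$, $\lo{MN4}$, $\lo{MNP}$, $\lo{MNP4}$, and $\lo{MND}$ is the provability logic of a $\Sigma_1$ predicate satisfying $\mathbf{M}$, and that the last three are realized by Rosser predicates.
Theorems of this type are also known for $\lo{K}$ and $\lo{KD}$ \cite{Kur20,Kur24}, for the pure logic of necessitation $\lo{N}$ and several of its extensions \cite{Kog24,KK2,Kur24}, for $\lo{EN}$, $\lo{ENP}$, $\lo{END}$, $\lo{ECN}$, and $\lo{ECNP}$ \cite{Kog25}, and for $\lo{CN}$, $\lo{CNP}$, $\lo{CN4}$, $\lo{CNP4}$, and $\lo{CND}$ \cite{KK3}.
Each proof embeds into arithmetic the countermodels of a semantics chosen for the logic at hand.

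Some logics cannot be realized.
By L\"ob's argument, $\lo{K4}$ is not a provability logic, and further obstructions, again obtained from the fixed-point lemma, are given in \cite{Kur20,Kur25}.
Among the logics tabulated in the survey \cite[Table 1]{KK2}, five remain undecided after \cite{KK3}: $\lo{EN4}$, $\lo{ENP4}$, $\lo{ECN4}$, $\lo{END4}$, and $\lo{MND4}$.
The first three are discussed in \cite{Kog25}, and the last is the subject of \cite[Problem 7.2]{KK}.

In this paper we show that the fixed-point lemma is the only obstruction.
For a set $\C$ of modal axioms and rules, let $\FP(\C)$ consist of the formulas derivable in $\C$ with the help of auxiliary guarded fixed-point equations.
Every predicate satisfying $\C$ verifies $\FP(\C)$.
Our main theorem (Theorem \ref{Main}) states that if $\C$ is recursively enumerable (r.e.) and $\FP(\C)$ is consistent, then some provability predicate satisfying $\C$ has exactly the provability logic $\FP(\C)$, and a single interpretation witnesses this.
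For $T = \PA$, the rule $\Box A/A$, which every provability predicate then satisfies, is to be included in $\C$.
This characterizes the r.e.\ provability logics, and in particular those of predicates satisfying $\mathbf{M}$ (Corollary \ref{Char}).
No semantics, finite model property, or decidability is assumed.

For the usual derivability conditions the predicate can be taken to be $\Sigma_1$, and to be a Rosser predicate if the Rosser rule is present.
Arithmetical completeness thus becomes a question of modal logic alone, and we answer it for the five logics above.
For $\Sigma_1$ predicates of $\Sigma_1$-sound theories, we obtain exact criteria for large classes of logics but not for all of them.
We show that the natural general criterion is false.

Several ingredients come from earlier work.
Modal logics with postulated fixed points were studied by Smory\'nski \cite{Smo}.
Stopping a construction as soon as $T$ proves too much about it is the Rosser-style argument behind the theorem of Pour-El and Kripke \cite{PK}.
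Rearranging proofs from that point on goes back to Guaspari and Solovay \cite{GS}, and is used in \cite{KK,Kur20}.
The disjunction property plays a role similar to the one it has in Shavrukov's work on subalgebras of diagonalizable algebras \cite{Sha}.
The main new step is Lemma \ref{Key}, which turns any finite part of our construction into a single system of fixed-point equations.

The paper is organized as follows.
Section \ref{Sec:PP} fixes notation, and Section \ref{Sec:FP} introduces fixed-point closures.
The main theorem is proved in Section \ref{Sec:Main}, and its version for Rosser predicates in Section \ref{Sec:Ros}.
Sections \ref{Sec:EN4} and \ref{Sec:MND4} treat the five logics.
Section \ref{Sec:FW} lists what remains open.

\section{Provability predicates}\label{Sec:PP}

We fix a consistent, primitive recursively axiomatized extension $T$ of $\PA$ in the language $\LA$ of arithmetic.
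The numeral $\num{n}$ is built from $0$ and the successor symbol, and proper subexpressions have smaller G\"odel numbers.
We write $\Proof(x,y)$ for the usual proof predicate, in which each $y$ proves at most one formula, and $\Prov(x)$ for $\exists y\, \Proof(x,y)$.
The formula $\Fml(x)$ says that $x$ codes an $\LA$-formula.

The following definitions are those of \cite{KK}.
A formula $\PR(x)$ is a \emph{provability predicate} of $T$ if, for every $n$, we have $\PA \vdash \PR(\num{n})$ exactly when $n$ codes a theorem of $T$.
If it is $\Sigma_1$, then $\PR(\gn{\varphi})$ is true exactly when $T \vdash \varphi$.
A \emph{Rosser provability predicate} is a formula
\[
\exists y \bigl(\Fml(x) \land \Prf(x,y) \land \forall z<y\, \neg \Prf(\dot{\neg}(x),z)\bigr),
\]
where $\Prf(x,y)$ is primitive recursive and $\PA$ proves both
\begin{enumerate}
\item $\Prf(\gn{\varphi},\num{n}) \leftrightarrow \Proof(\gn{\varphi},\num{n})$, for each $\varphi$ and $n$, and
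\item $\forall x\bigl(\Fml(x) \to (\exists y\,\Prf(x,y) \leftrightarrow \Prov(x))\bigr)$.
\end{enumerate}
Such a formula is a $\Sigma_1$ provability predicate.

\subsection{Modal calculi}

Modal formulas are built from variables and $\bot$ by $\neg$, $\land$, $\lor$, $\to$, and $\Box$.
A formula $\Box A$ is called \emph{boxed}.
In propositional reasoning, variables and boxed formulas are the \emph{atoms}, and the atoms of a formula are those occurring in it outside all boxes.
We abbreviate ``tautological consequence'' by ``t.c.''

\begin{defn}
A \emph{rule} is an expression $A_1,\dots,A_k/B$ with $k \geq 0$.
If $k=0$, it is an \emph{axiom} and is identified with $B$.
A \emph{calculus} $\C$ is a set of rules.
We write $\Gamma \vdash_\C A$ if $A$ lies in the least set that contains $\Gamma$ and all tautologies and is closed under Modus Ponens (\MP), Necessitation (\Nec) $A/\Box A$, and all substitution instances of rules in $\C$.
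Let $\Thm(\C) = \{A \mid \emptyset \vdash_\C A\}$.
\end{defn}

Substitution is not applied to the hypotheses in $\Gamma$.
However, $\Gamma \vdash_\C A$ implies $\sigma\Gamma \vdash_\C \sigma A$ for every substitution $\sigma$.
We use the following rules and axioms.
\[
\begin{array}{ll@{\qquad}ll}
\RE & p \leftrightarrow q \,/\, \Box p \leftrightarrow \Box q & \mathrm{K} & \Box(p \to q) \to (\Box p \to \Box q)\\
\RM & p \to q \,/\, \Box p \to \Box q & \mathrm{C} & \Box p \land \Box q \to \Box(p \land q)\\
\Ros & \neg p \,/\, \neg\Box p & \mathrm{4} & \Box p \to \Box\Box p\\
\Rfl & \Box p \,/\, p & \mathrm{P} & \neg\Box\bot\\
 & & \mathrm{D} & \neg(\Box p \land \Box\neg p)
\end{array}
\]
The logics $\lo{EN}$ and $\lo{MN}$ are $\Thm(\{\RE\})$ and $\Thm(\{\RM\})$.
Further letters indicate further axioms; for example, $\lo{ECN4} = \Thm(\{\RE,\mathrm{C},4\})$.

When $\RE$ is derivable, we also use algebraic semantics.
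An \emph{algebra} is a Boolean algebra with a unary operation $\Box$ such that $\Box 1 = 1$.
A set of formulas containing $\lo{EN}$ and closed under $\MP$ and $\RE$ has a Lindenbaum algebra, in which $[A]$ denotes the class of $A$.

\subsection{Modal logics of provability predicates}

An \emph{interpretation} based on $\PR(x)$ is a map $f$ from modal formulas to $\LA$-sentences that commutes with $\neg,\land,\lor,\to$, sends $\bot$ to $0=1$, and sends $\Box A$ to $\PR(\gn{f(A)})$.
The \emph{provability logic} $\PL(\PR)$ consists of the formulas $A$ such that $T \vdash f(A)$ for all such $f$.

We say that $\PR(x)$ \emph{satisfies} $\C$ if, for every rule $A_1,\dots,A_k/B$ of $\C$ and every interpretation $f$, the $T$-provability of all $f(A_i)$ implies that of $f(B)$.
In that case each set $\{A \mid T \vdash f(A)\}$ is closed under $\vdash_\C$.
Satisfying $\RE$, $\RM$, $\mathrm{K}$, and $4$ amounts to the derivability conditions $\mathbf{E}$, $\mathbf{M}$, $\mathbf{D2}$, and $\mathbf{D3}$, respectively.
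The predicates constructed below satisfy their rules for formulas with free variables as well.

Every Rosser provability predicate satisfies $\Ros$.
If $T$ and $\PA$ have the same theorems, then every provability predicate satisfies $\Rfl$.

\section{Fixed-point closures}\label{Sec:FP}

\begin{defn}
A \emph{guarded system} is a finite set $S = \{q_1 \leftrightarrow B_1, \dots, q_n \leftrightarrow B_n\}$, where the \emph{unknowns} $q_1,\dots,q_n$ are distinct variables that occur in $B_1,\dots,B_n$ only inside boxes.
The \emph{fixed-point closure} $\FP(\C)$ of a calculus $\C$ is the set of formulas $A$ such that $S \vdash_\C A$ for some guarded system $S$ whose unknowns do not occur in $A$.
\end{defn}

\begin{prop}[Arithmetical soundness]\label{Sound}
If a provability predicate $\PR(x)$ satisfies $\C$, then $\FP(\C) \subseteq \PL(\PR)$.
\end{prop}
\begin{proof}
Let $S$ witness $A \in \FP(\C)$, and let $f$ be an interpretation.
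Since $S$ is guarded, the simultaneous fixed-point lemma gives an interpretation $f'$ that differs from $f$ only on the unknowns and satisfies $\PA \vdash f'(q_i) \leftrightarrow f'(B_i)$ for all $i$.
Then $T$ proves $f'(A)$, which is $f(A)$.
\end{proof}

A set of formulas has the \emph{disjunction property} if, whenever it contains $\Box A_1 \lor \dots \lor \Box A_n$, it contains some $A_i$.
We allow $n=0$, so such a set does not contain $\bot$.
A calculus $\C$ is \emph{disjunctive} if $\{A \mid S \vdash_\C A\}$ has the disjunction property for every guarded system $S$.

\begin{defn}\leavevmode
\begin{itemize}
\item A rule $A_1,\dots,A_k/B$ is \emph{basic} if $B$ is a Boolean combination of boxed formulas and is a t.c.\ of $\Box A_1,\dots,\Box A_k$, boxed tautologies, $\mathrm{P}$, and instances of $\mathrm{K}$ and $4$.
\item A rule $A_1,\dots,A_k/A_0$ is \emph{stratified} if there are integers $c_0,\dots,c_k$, and an integer $d(x)$ for each variable $x$, such that every occurrence of $x$ in $A_i$ lies inside exactly $c_i+d(x)$ boxes.
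\end{itemize}
A calculus is basic (stratified) if all of its rules are.
\end{defn}

Both properties are easy to check.
All rules in the list of Section \ref{Sec:PP} except $\Rfl$ are basic, and all except $4$ are stratified.
Substitution instances of basic rules are basic.

\begin{prop}\label{Basic}
If $\C$ is basic and $\bot \notin \FP(\C)$, then $\C$ is disjunctive.
\end{prop}
\begin{proof}
Fix a guarded system $S$.
Declare $\Box A$ true if and only if $S \vdash_\C A$.
Make the variables other than the unknowns false, and give each unknown $q_i$ the truth value of $B_i$.
This assignment satisfies $S$, the boxed tautologies, $\mathrm{P}$, and all instances of $\mathrm{K}$ and $4$.
By induction on derivations, it satisfies every formula derivable from $S$.
Hence a derivable disjunction of boxed formulas has a true disjunct.
\end{proof}

\begin{prop}\label{Strat}\leavevmode
\begin{enumerate}
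\item If $\C$ is stratified or contains the axioms of $\GL$, then $\FP(\C) = \Thm(\C)$.
\item If moreover $\RE$ is derivable in $\C$ and $\Thm(\C)$ has the disjunction property, then $\C$ is disjunctive.
\end{enumerate}
\end{prop}
\begin{proof}
Fix a guarded system $S = \{q_i \leftrightarrow B_i\}_i$.

Suppose that $\C$ is stratified.
Take a new variable $r_A$ for each formula $A$.
Define translations $\tau_k$ that commute with the Boolean connectives, fix the variables other than the unknowns, and satisfy
\[
\tau_0(\Box A) = r_A, \qquad \tau_{k+1}(\Box A) = \Box\tau_k(A), \qquad \tau_k(q_i) = \tau_k(B_i).
\]
This recursion is well founded because $S$ is guarded.
We claim that if $S \vdash_\C A$, then $\tau_k(A) \in \Thm(\C)$ for all large $k$.
Members of $S$ and tautologies are translated into tautologies, and $\MP$ and $\Nec$ are immediate.
For a stratified rule and a substitution $\sigma$, we have $\tau_{k+c_i}(\sigma A_i) = \sigma_k A_i$ for all $i$ and all large $k$, where $\sigma_k(x) = \tau_{k-d(x)}(\sigma x)$.
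So the translations form another instance of the same rule, and the claim follows by induction.

If $A$ contains no unknowns, then $\tau_k(A) = A$ for large $k$.
This proves clause 1.
For clause 2, let $S \vdash_\C \bigvee_i \Box A_i$.
Then $\bigvee_i \Box\tau_k(A_i) \in \Thm(\C)$ for some $k$, so some $\tau_k(A_i)$ is in $\Thm(\C)$.
Substituting $\Box A$ for each $r_A$ turns $\tau_k(A_i)$ into a formula which, by $\RE$, is equivalent to $A_i$ under $S$.
Hence $S \vdash_\C A_i$.

Suppose that $\C$ contains the axioms of $\GL$.
Guarded equations have explicit and unique solutions in $\GL$, by the de Jongh--Sambin theorem (see \cite{Boo,Smo}).
Applying it to one unknown at a time, we obtain a substitution $\sigma$ for the unknowns such that $\sigma S \subseteq \GL$ and $S \vdash_\C q_i \leftrightarrow \sigma q_i$ for all $i$.
Thus $S \vdash_\C A$ if and only if $\sigma A \in \Thm(\C)$, and both clauses follow.
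\end{proof}

\section{Arithmetical completeness of fixed-point closures}\label{Sec:Main}

In this section and the next, $\C$ is an r.e.\ calculus with $\bot \notin \FP(\C)$.

We shall construct formulas $\PR(x)$ and $\Var(x)$ in which $x$ occurs free, the first beginning with $\exists$ and the second with $\forall$.
Given such formulas, we regard every $\LA$-formula as a modal formula, as follows.
\begin{itemize}
\item The sentence $0=1$ is $\bot$, and $\PR(\gn{\varphi})$ is $\Box\varphi$.
\item The sentence $\Var(\num{n})$ is the variable $p_n$.
\item Every other formula that is atomic or begins with a quantifier is a variable of its own.
\end{itemize}
This is well defined because $\varphi$ has a smaller G\"odel number than $\PR(\gn{\varphi})$.
If $f$ is the interpretation with $f(p_n) = \Var(\num{n})$, then a formula $A$ in the variables $p_n$ is identified with $f(A)$.

The atoms $\Box\varphi$ and $p_n$ are called \emph{controlled}, and the other atoms \emph{uncontrolled}.
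A formula is controlled if all of its atoms are.
We identify a set $X$ of controlled atoms with the assignment that makes exactly these controlled atoms true.
A finite set $\Gamma$ of formulas is \emph{satisfiable over $X$} if some choice of truth values for the uncontrolled atoms extends $X$ to an assignment satisfying $\Gamma$.
A formula $\psi$ is \emph{harmless} for $\Gamma$ if $\Gamma\cup\{\psi\}$ is satisfiable over every $X$ over which $\Gamma$ is.
Let $(\Gamma \Rightarrow \varphi)$ be a controlled formula that is true under $X$ exactly when $\Gamma\cup\{\neg\varphi\}$ is not satisfiable over $X$.
Note that $\varphi$ is a t.c.\ of $\Gamma \cup \{(\Gamma \Rightarrow \varphi)\}$.

\begin{defn}
A finite set $\Gamma$ is \emph{regular} if there are sets $\emptyset = \Gamma_0 \subseteq \dots \subseteq \Gamma_m = \Gamma$ and formulas $\varphi_0,\dots,\varphi_{m-1}$ such that, for each $j<m$,
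\begin{itemize}
\item $\Gamma_j \vdash_\C \varphi_j$, and
\item whenever $\Gamma_j$ is satisfiable over $X$, so is $\Gamma_{j+1}$ or $\Gamma_j \cup \{\neg\varphi_j\}$.
\end{itemize}
\end{defn}

A regular set $\Gamma$ remains regular when we add any one of the following:
\begin{description}
\item[(R1)] a formula harmless for $\Gamma$;
\item[(R2)] the formula $(\Gamma \Rightarrow \varphi)$, where $\Gamma \vdash_\C \varphi$;
\item[(R3)] a controlled formula $\varphi$ such that $\Gamma \vdash_\C \varphi$.
\end{description}
The witness for the new step is $\top$ in (R1), and $\varphi$ in (R2) and (R3).

\begin{lem}\label{Key}
For every regular set $\Gamma$ there is a guarded system $S$, whose unknowns are uncontrolled atoms, such that $\Gamma \vdash_\C \varphi$ if and only if $S \vdash_\C \varphi$, for all $\LA$-formulas $\varphi$.
\end{lem}
\begin{proof}
Let $\Gamma_j$ and $\varphi_j$ witness regularity.
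Let $q_1,\dots,q_n$ be the uncontrolled atoms, and $Z$ the set of controlled atoms, of the formulas in $\Gamma \cup \{\varphi_0,\dots,\varphi_{m-1}\}$.
For $X \subseteq Z$, let $j(X)$ be the largest $j \leq m$ such that $\Gamma_j$ is satisfiable over $X$.
Choose truth values $u_X$ for $q_1,\dots,q_n$ which, together with $X$, satisfy $\Gamma_{j(X)}$ and, if $j(X)<m$, falsify $\varphi_{j(X)}$.
Regularity makes this possible.
Let $B_i$ be a Boolean combination of members of $Z$ whose value under each $X$ is $u_X(q_i)$.

Take new modal variables $r_1,\dots,r_n$.
Let $G$ be obtained from $\bigwedge\Gamma$ by replacing each occurrence of $q_i$ outside boxes with $r_i$.
Define the guarded system
\[
S = \bigl\{\, q_i \leftrightarrow \bigl((G \land r_i) \lor (\neg G \land B_i)\bigr) \bigm| 1 \leq i \leq n \,\bigr\}.
\]

We show that, for $j<m$, every member of $\Gamma_{j+1}$ is a t.c.\ of $S \cup \Gamma_j \cup \{\varphi_j\}$.
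Take an assignment satisfying this set, and let $X$ be its restriction to $Z$.
If $G$ is true, then each $q_i$ has the value of $r_i$, so all of $\Gamma$ is true.
If $G$ is false, then the $q_i$ have the values $u_X$.
Since $\Gamma_j$ is true, $j(X) \geq j$, and since $\varphi_j$ is true, $j(X) \neq j$.
Hence $\Gamma_{j+1} \subseteq \Gamma_{j(X)}$ is true.

As $\Gamma_j \vdash_\C \varphi_j$, induction on $j$ shows that every member of $\Gamma$ is derivable from $S$.
Conversely, the substitution $r_i \mapsto q_i$ fixes all $\LA$-formulas and turns the members of $S$ into t.c.'s of $\Gamma$.
So $S \vdash_\C \varphi$ implies $\Gamma \vdash_\C \varphi$.
\end{proof}

\begin{lem}\label{Reg}
Let $\Gamma$ be regular.
\begin{enumerate}
\item If $A$ is a formula in the variables $p_n$ and $\Gamma \vdash_\C A$, then $A \in \FP(\C)$. In particular, $\Gamma$ is satisfiable.
\item If $\C$ is disjunctive, then $\Gamma$ is satisfiable over a set $X$ of controlled atoms of $\Gamma$ such that $\Gamma \vdash_\C \varphi$ for every $\Box\varphi \in X$.
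\end{enumerate}
\end{lem}
\begin{proof}
Clause 1 is immediate from Lemma \ref{Key}.
For clause 2, let $\Box\psi_1,\dots,\Box\psi_k$ be the boxed atoms of $\Gamma$ with $\Gamma \nvdash_\C \psi_i$.
By Lemma \ref{Key} and disjunctivity, $\Gamma \nvdash_\C \bigvee_i \Box\psi_i$.
So some assignment satisfies $\Gamma$ and falsifies every $\Box\psi_i$.
Let $X$ consist of the controlled atoms of $\Gamma$ that it makes true.
\end{proof}

We now prove the main theorem.
If its condition (d) fails, then every provability predicate satisfies $\Rfl$, so there is no loss in arranging (c).

\begin{thm}[The uniform arithmetical completeness of $\FP(\C)$]\label{Main}
Let $\C$ be an r.e.\ calculus with $\bot \notin \FP(\C)$.
Suppose that one of the following holds:
\begin{description}
\item[(a)] $\C$ is disjunctive;
\item[(b)] $T$ is not $\Sigma_1$-sound;
\item[(c)] $\C$ contains $\Rfl$;
\item[(d)] some theorem of $T$ is unprovable in $\PA$.
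\end{description}
Then there exists a provability predicate $\PR(x)$ of $T$ satisfying $\C$ such that
\begin{enumerate}
\item $\PL(\PR) = \FP(\C)$, and
\item for some interpretation $f$ based on $\PR(x)$ and all $A$, we have $A \in \FP(\C)$ if and only if $T \vdash f(A)$.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, $\PR(x)$ can be taken to be $\Sigma_1$.
\end{thm}
\begin{proof}
Fix one of the four cases.
We describe a computation that has the G\"odel numbers of $\PR(x)$ and $\Var(x)$ as parameters; these formulas will then be obtained from the fixed-point lemma.
The computation produces a finite or infinite sequence of pairs $(\Gamma_m,X_m)$, starting with $(\emptyset,\emptyset)$.
Let $d_0,d_1,\dots$ be a primitive recursive list of all $\C$-derivations from finite sets of $\LA$-formulas, in which each occurs infinitely often.
Choices are always made by taking the least code.

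\medskip
\noindent\textsc{Stage $m$.}
\begin{description}
\item[Step 1.] Suppose that $m$ is a $T$-proof of a formula $\psi$ that is not harmless for $\Gamma_m$.
Choose a finite $X$ over which $\Gamma_m$ is satisfiable and $\Gamma_m\cup\{\psi\}$ is not.
Put $(\Gamma_{m+1},X_{m+1}) = (\Gamma_m,X)$ and \emph{halt}.

Otherwise, let $\Delta = \Gamma_m \cup \{\psi\}$ if $m$ is a $T$-proof of $\psi$, and $\Delta = \Gamma_m$ if $m$ is not a $T$-proof.

\item[Step 2.] If $d_m$ derives $\varphi$ from members of $\Delta$, let $\Delta' = \Delta \cup \{(\Delta \Rightarrow \varphi)\}$.
Otherwise let $\Delta' = \Delta$.

\item[Step 3.] Search for a set $X$ of controlled atoms of $\Delta'$ over which $\Delta'$ is satisfiable.
In case (a), search at the same time for a $\C$-derivation of $\varphi$ from $\Delta'$ for each $\Box\varphi \in X$.
If the search succeeds, put $X_{m+1} = X$, and let $\Gamma_{m+1}$ be $\Delta'$, together with the boxed members of $X$ in case (a).
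If it does not, no further pair is produced.
\end{description}

Provably in $\PA$, the sets $\Gamma_m$ increase and $\Gamma_m$ is satisfiable over $X_m$.
In case (a), $\PA$ also proves that every boxed member of $X_m$ belongs to $X_{m+1}$ when the latter exists, because it has been put into $\Gamma_m$.
In the other cases the computation is primitive recursive.

Next we give an arithmetical definition of a final assignment $V$ to the controlled atoms.

In cases (a), (c), and (d), if there is a last pair, let $V$ be its second component.
Otherwise let $V$ be the lexicographically least assignment over which all $\Gamma_m$ are satisfiable and which, in case (a), has the same boxed members as $\bigcup_m X_m$.
For each single $m$ there is such an assignment.
In case (a), this is because the values of the boxed atoms of $\Gamma_m$ under $X_k$ are eventually constant.
Thus $V$ is the leftmost path through a definable infinite binary tree, and $\PA$ proves that it has the stated properties.
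In case (a), $\PA$ proves that $\Box\varphi \in V$ if and only if $\Box\varphi \in X_m$ for some $m$.

In case (b), fix a primitive recursive formula $\delta(y)$ such that $\exists y\,\delta(y)$ is false but provable in $T$.
Let $V$ be $X_k$, where $k$ is the least witness of $\delta$; if the sequence ends before $k$, use its last pair.
The theory $T$ proves that $k$ exists and, for each standard $m$, that $k>m$.

In every case we have the following.
\begin{description}
\item[(V1)] For each pair $(\Gamma_m,X_m)$ actually produced, $T$ proves that $\Gamma_m$ is satisfiable over $V$.
\item[(V2)] If the computation actually halts in Step 1 with the set $X$, then $T$ proves $V = X$.
\end{description}
Except in case (b), these facts are provable already in $\PA$.

In case (d), fix a sentence $\theta$ with $T \vdash \theta$ and $\PA \nvdash \theta$.
By the theorem of Ehrenfeucht and Feferman \cite{EF}, every r.e.\ set is weakly representable in every consistent r.e.\ extension of $\PA$.
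So there is a formula $\rho(x)$ such that $\PA + \neg\theta \vdash \rho(\num{n})$ exactly when $n$ codes a theorem of $T$.

Write $\Box x$ for the code of $\PR(\num{x})$.
By the fixed-point lemma, choose $\Var(x)$ to be $\PA$-provably equivalent to $p_x \in V$, and $\PR(x)$ to be $\PA$-provably equivalent to the conjunction of $\Fml(x)$ with the following formula:
\[
\begin{array}{ll}
\text{(a)} & \exists m\,(\Box x \in X_m);\\
\text{(b)} & \Box x \in V \ \lor\ \exists m\,\bigl(\forall y<m\,\neg\delta(y) \land x \in \Gamma_m \land \Box x \in \Gamma_m\bigr);\\
\text{(c)} & \Box x \in V;\\
\text{(d)} & \Box x \in V \land (\theta \lor \rho(x)).
\end{array}
\]
The formulas in (a) and (b) are $\Sigma_1$, and we take $\PR(x)$ to be $\Sigma_1$ in these cases.
In (b), $T$ proves that the second disjunct implies the first.
Hence in every case
\begin{equation}\label{Read}
T \vdash a \leftrightarrow \text{``$a \in V$''} \quad \text{for each controlled atom $a$.}
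\end{equation}

\begin{cl}\label{Cl1}
The computation produces infinitely many pairs, each $\Gamma_m$ is regular, and $\bigcup_m \Gamma_m$ is the set of theorems of $T$.
\end{cl}
\begin{proof}
Each member of $\Gamma_m$ is either a theorem of $T$ added in Step 1 or a controlled formula.
In the latter case it is provable in $T$ by (V1) and (\ref{Read}).

Suppose that the computation halts in Step 1 with $\psi$ and $X$.
Then $T$ proves $\Gamma_m \cup \{\psi\}$.
By (V2) and (\ref{Read}), it also proves each controlled atom in $X$ and refutes each controlled atom outside $X$.
Since $\Gamma_m \cup \{\psi\}$ is not satisfiable over $X$, the theory $T$ is inconsistent, a contradiction.

By induction on $m$, using (R1)--(R3), the sets $\Delta$, $\Delta'$, and $\Gamma_{m+1}$ of Stage $m$ are regular, and the search in Step 3 succeeds by Lemma \ref{Reg}.
So every stage is completed, and every theorem of $T$ is added in some Step 1.
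\end{proof}

\begin{cl}\label{Cl2}
The set of theorems of $T$ is closed under $\vdash_\C$.
\end{cl}
\begin{proof}
Suppose that $\varphi$ is derivable from theorems of $T$.
By Claim \ref{Cl1}, at some stage $m$ the derivation $d_m$ derives $\varphi$ from members of $\Delta$.
Then $\varphi$ is a t.c.\ of $\Delta' \subseteq \Gamma_{m+1}$, so $T \vdash \varphi$.
\end{proof}

\begin{cl}\label{Cl3}
$\PR(x)$ is a provability predicate of $T$.
\end{cl}
\begin{proof}
Suppose $T \vdash \varphi$.
By Claims \ref{Cl1} and \ref{Cl2}, some $\Gamma_m$ contains both $\varphi$ and $\Box\varphi$, and then $\Box\varphi \in X_m$.
In cases (a) and (b), $\PR(\gn{\varphi})$ is therefore a true $\Sigma_1$ sentence.
In cases (c) and (d), $\PA$ proves $\Box\varphi \in V$ by (V1), and in case (d) it also proves $\theta \lor \rho(\gn{\varphi})$.
So $\PA \vdash \PR(\gn{\varphi})$ in every case.

Conversely, suppose $\PA \vdash \PR(\num{n})$.
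This sentence is true, so $n$ codes a formula $\varphi$.
In case (a), $\Box\varphi$ is in some $X_m$, so $\Gamma_m \vdash_\C \varphi$.
In case (b), the first disjunct is false, so $\varphi$ is in some $\Gamma_m$.
In case (c), $T \vdash \Box\varphi$ and $\C$ contains $\Rfl$.
In case (d), $\PA + \neg\theta \vdash \rho(\num{n})$.
By Claims \ref{Cl1} and \ref{Cl2} and the choice of $\rho$, each of these gives $T \vdash \varphi$.
\end{proof}

By Claim \ref{Cl2}, $\PR(x)$ satisfies $\C$, so $\FP(\C) \subseteq \PL(\PR)$ by Proposition \ref{Sound}.
Let $f(p_n) = \Var(\num{n})$.
If $T \vdash f(A)$, then $A$ belongs to some regular set $\Gamma_m$, and so $A \in \FP(\C)$ by Lemma \ref{Reg}.
This proves both clauses.
\end{proof}

\begin{cor}[Characterization of provability logics]\label{Char}
Let $L$ be an r.e.\ set of modal formulas with $\bot \notin L$, and let $\mathcal{R}$ be an r.e.\ set of rules, such as $\emptyset$, $\{\RE\}$, or $\{\RM\}$.
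If $T$ and $\PA$ have the same theorems, add $\Rfl$ to $\mathcal{R}$.
Then the following are equivalent:
\begin{enumerate}
\item $L = \PL(\PR)$ for some provability predicate $\PR(x)$ of $T$ satisfying $\mathcal{R}$.
\item $\FP(L \cup \mathcal{R}) = L$.
\end{enumerate}
If $T$ is not $\Sigma_1$-sound, the predicate in clause 1 may be required to be $\Sigma_1$.
\end{cor}
\begin{proof}
A predicate as in clause 1 satisfies $L \cup \mathcal{R}$, so $L \subseteq \FP(L \cup \mathcal{R}) \subseteq L$ by Proposition \ref{Sound}.
The converse is Theorem \ref{Main}.
\end{proof}

Any set of the form $\{A \mid T \vdash f(A)\}$ that is closed under substitution and equal to $\PL(\PR)$ is r.e., since membership can be tested along a computable $f$ whenever one exists; for such computable uniform interpretations, therefore, the restriction to r.e.\ logics loses nothing.

\begin{cor}\label{BasicAC}
Let $\C$ be an r.e.\ basic calculus with $\bot \notin \FP(\C)$.
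For any modal formula $A$, the following are equivalent:
\begin{enumerate}
\item $A \in \FP(\C)$.
\item $A \in \PL(\PR)$ for every provability predicate $\PR(x)$ of $T$ satisfying $\C$.
\item $A \in \PL(\PR)$ for every $\Sigma_1$ provability predicate $\PR(x)$ of $T$ satisfying $\C$.
\end{enumerate}
Moreover, $\PL(\PR) = \FP(\C)$ for one such $\Sigma_1$ predicate.
\end{cor}
\begin{proof}
Combine Propositions \ref{Sound} and \ref{Basic} with Theorem \ref{Main}(a).
\end{proof}

For $\Sigma_1$ predicates of $\Sigma_1$-sound theories we also have the following criterion.

\begin{cor}\label{Sigma}
Let $T$ be $\Sigma_1$-sound.
Let $\C$ be an r.e.\ calculus in which $\RE$ is derivable, and which is stratified or contains the axioms of $\GL$.
Then $\Thm(\C)$ is the provability logic of a $\Sigma_1$ provability predicate satisfying $\C$ if and only if it has the disjunction property.
\end{cor}
\begin{proof}
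Sufficiency follows from Proposition \ref{Strat} and Theorem \ref{Main}(a).

For necessity, suppose that $\bigvee_i \Box A_i \in \PL(\PR)$ and that, for each $i$, there is an interpretation $f_i$ with $T \nvdash f_i(A_i)$.
By the fixed-point lemma, define $f(p) = \bigvee_i (\rho_i \land f_i(p))$ for the variables $p$ of the $A_i$.
Here $\rho_i$ says that there is a pair $(y,j)$ such that $y$ is a $T$-proof of $f(A_j)$, and that the least such pair has $j=i$.
By $\Sigma_1$-soundness, some $f(A_j)$ is provable in $T$.
So for some $i$ with $T \vdash f(A_i)$, the theory $T$ proves $\rho_i$ and refutes all other $\rho_j$.
Then $T \vdash f(p) \leftrightarrow f_i(p)$ for each of these variables, and $\RE$ gives $T \vdash f_i(A_i)$, a contradiction.
\end{proof}

For example, the logic $\lo{GL.3}$ of finite strict linear orders is closed under $\Rfl$ but lacks the disjunction property.
It is therefore the provability logic of a predicate satisfying $\mathbf{D2}$ and $\mathbf{D3}$, but not of a $\Sigma_1$ one when $T$ is $\Sigma_1$-sound.

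Corollary \ref{Sigma} suggests that the disjunction property of $\FP(\C)$ might always suffice for a $\Sigma_1$ predicate.
It does not.

\begin{prop}\label{Counter}
Let $\C$ consist of $\RE$ and the axiom $H$: $\Box(p \leftrightarrow \neg\Box p) \to \Box p \lor \Box\neg p$.
Then $\FP(\C)$ has the disjunction property.
However, if $T$ is $\Sigma_1$-sound, then $H \notin \PL(\PR)$ for every $\Sigma_1$ provability predicate $\PR(x)$ of $T$.
\end{prop}
\begin{proof}
The algebra $\mathcal{P}(\omega)$ with $\Box Y = \{n \mid n+1 \in Y\}$ validates $H$.
Give the value $\emptyset$ to all variables other than the unknowns of a guarded system $S$.
Then $S$ has a solution in $\mathcal{P}(\omega)$ by compactness, because its equations at any finitely many points can be solved by downward recursion.
Formulas without unknowns take values in $\{\emptyset,\omega\}$.
In particular, $\bot \notin \FP(\C)$.

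Suppose that $S$ witnesses $\bigvee_i \Box A_i \in \FP(\C)$, and that no $A_i$ is in $\FP(\C)$.
In the Lindenbaum algebra $\mathfrak{A}$ of $\{A \mid S \vdash_\C A\}$ we have $[A_i] \neq 1$ for all $i$.
On $\mathfrak{A} \times \mathcal{P}(\omega) \times \{0,1\}$ put $\Box(a,Y,e) = (\Box a,\Box Y,e')$, where $e'=1$ if and only if $(a,Y) = (1,\omega)$ or $Y \notin \{\emptyset,\omega\}$.
If the second coordinate of $x$ is in $\{\emptyset,\omega\}$, then that of $x \leftrightarrow \neg\Box x$ is $\emptyset$.
It follows that this algebra validates $H$.
The solutions of $S$ in the first two factors extend to the third, since $S$ is guarded.
But the third coordinate of each $\Box A_i$ is $0$, contradicting $S \vdash_\C \bigvee_i \Box A_i$.

Finally, let $T \vdash \gamma \leftrightarrow \neg\PR(\gn{\gamma})$.
If $H \in \PL(\PR)$, then $T \vdash \PR(\gn{\gamma}) \lor \PR(\gn{\neg\gamma})$.
By $\Sigma_1$-soundness $T$ decides $\gamma$, contrary to the first incompleteness theorem.
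\end{proof}

\section{Arithmetical completeness for Rosser predicates}\label{Sec:Ros}

A Rosser predicate must follow the proofs of $T$ without delay, so we cannot wait for the search in Step 3.
Instead, we accept a new requirement only after checking that no future theorems of $T$ can make it impossible to meet.
We keep the notation of Section \ref{Sec:Main}.

A \emph{move} enlarges a finite set $\Delta$ of formulas in one of two ways:
\begin{description}
\item[($\alpha$)] by a formula harmless for $\Delta$;
\item[($\beta$)] by $\Box\varphi$, where $\varphi$ is a t.c.\ of $\Delta$, or by $\neg\Box\varphi$, where $\neg\varphi$ is a t.c.\ of $\Delta$.
\end{description}
A finite set is \emph{robust} if every set reachable from it by finitely many moves is satisfiable.
Moves preserve robustness.
If $\Ros$ is derivable in $\C$, then every regular set is robust, by (R1), (R3), and Lemma \ref{Reg}.

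\begin{lem}\label{Robust}
Robustness is $\PA$-provably equivalent to a primitive recursive condition.
\end{lem}
\begin{proof}
Let $\Phi$ be the set of atoms that are subformulas, at any depth, of members of $\Gamma$.
We show that if an unsatisfiable set is reachable from $\Gamma$, then one is reachable by moves that add only Boolean combinations of members of $\Phi$.
Up to equivalence there are only finitely many such combinations, so this gives the required test.
The argument is finitary and can be carried out in $\PA$.

Let $\Gamma = \Delta_0,\dots,\Delta_k$ be a sequence of moves in which only $\Delta_k$ is unsatisfiable.
Let $\pi_j$ be the strongest Boolean combination of members of $\Phi$ that is a t.c.\ of $\Delta_j$.
By induction on $j$, the set $\Delta_j$ is satisfiable over $X$ exactly when $\Gamma$ is satisfiable over $X$ and $X$ satisfies the literals added so far by ($\beta$).
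Also, $\{\pi_j\}$ is satisfiable over $X$ exactly when $\Delta_j$ is satisfiable over some $X'$ that agrees with $X$ on $\Phi$.
Consider the move from $\Delta_j$ to $\Delta_{j+1}$.
\begin{itemize}
\item If it is of type ($\alpha$), then $\pi_{j+1}$ is harmless for $\{\pi_j\}$.
\item Suppose it adds $\Box\varphi$ or $\neg\Box\varphi$ by ($\beta$), where $\Box\varphi \notin \Phi$.
The opposite literal was not added earlier by ($\beta$), since otherwise $\varphi$ and $\neg\varphi$ would both be t.c.'s of the satisfiable set $\Delta_j$.
So again $\pi_{j+1}$ is harmless for $\{\pi_j\}$.
\item Suppose it adds such a literal with $\Box\varphi \in \Phi$.
Then $\varphi$ is a Boolean combination of members of $\Phi$.
So the same move applies to $\{\pi_j\}$, and the result is equivalent to $\pi_{j+1}$.
\end{itemize}
Thus a set equivalent to the unsatisfiable formula $\pi_k$ is reachable by moves of the restricted kind.
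\end{proof}

\begin{thm}[The uniform arithmetical completeness for Rosser predicates]\label{Rosser}
Let $\C$ be an r.e.\ basic calculus in which $\Ros$ is derivable, and suppose $\bot \notin \FP(\C)$.
Then there exists a Rosser provability predicate $\PRR(x)$ of $T$ satisfying $\C$ such that
\begin{enumerate}
\item $\PL(\PRR) = \FP(\C)$, and
\item for some interpretation $f$ based on $\PRR(x)$ and all $A$, we have $A \in \FP(\C)$ if and only if $T \vdash f(A)$.
\end{enumerate}
\end{thm}
\begin{proof}
By the recursion theorem, the construction may refer to the resulting formulas $\PRR(x)$ and $\Var(x)$, and $\Box\varphi$ now stands for $\PRR(\gn{\varphi})$.
Fix a primitive recursive list of all instances, by $\LA$-formulas, of rules of $\C$, in which each occurs infinitely often.
(We may assume that $\C$ is nonempty.)
We define sets $\Gamma_m$, starting with $\Gamma_0 = \emptyset$, and an output for each number $y$.

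\medskip
\noindent\textsc{Procedure 1.} Stage $m$:
\begin{itemize}
\item If $m$ is a $T$-proof of a formula $\psi$ that is not harmless for $\Gamma_m$, go to Procedure 2.
\item Otherwise, if $m$ is a $T$-proof of $\psi$, output $\psi$ at $m$, and add $\psi$ and $\Box\psi$ to $\Gamma_m$.
If $\psi$ is $\neg\chi$, add $\neg\Box\chi$ as well.
If $m$ is not a $T$-proof, there is no output at $m$.
\item Then, if all premises of the $m$th rule instance have $T$-proofs $\leq m$, add its conclusion, provided that the resulting set is robust.
Call the result $\Gamma_{m+1}$.
\end{itemize}

\noindent\textsc{Procedure 2.}
Let $m$ and $\psi$ be as in the first item.
Choose a finite $X$ over which $\Gamma_m$ is satisfiable and $\Gamma_m \cup \{\psi\}$ is not.
Let $O$ be the set of formulas already output, and let $R$ be the set of $\varphi$ such that $\Box\varphi$ is an atom of $\Gamma_m \cup \{\psi\}$.
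Order the finite set $(R \cup \{\neg\varphi \mid \varphi \in R\}) \setminus O$ so that, for $\varphi \in R$ with $\varphi,\neg\varphi \notin O$, the formula $\varphi$ precedes $\neg\varphi$ if and only if $\Box\varphi \in X$.
This is possible because the graph joining each $\varphi$ to $\neg\varphi$ has no cycles.
At $m, m+1, \dots$, output this set in this order, and then all $\LA$-formulas.

\medskip
Let $\Prf(x,y)$ say that $x$ is output at $y$.
It is primitive recursive by Lemma \ref{Robust}.
Let $\PRR(x)$ be the associated Rosser formula, and let $\Var(x)$ say that Procedure 2 is entered with $p_x \in X$.
The empty set is regular, hence robust, and $\PA$ verifies this by Lemma \ref{Robust}.
So $\PA$ proves that every $\Gamma_m$ is robust, and in particular satisfiable.

\begin{cl}\label{RCl1}
The following are provable in $\PA$.
\begin{enumerate}
\item If Procedure 2 is entered, then for each $\varphi \in R$, the first output of $\varphi$ precedes that of $\neg\varphi$ if and only if $\Box\varphi \in X$.
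\item Procedure 2 is entered if and only if $T$ is inconsistent.
\end{enumerate}
\end{cl}
\begin{proof}
We argue in $\PA$.

1. As $O \subseteq \Gamma_m$, at most one of $\varphi$ and $\neg\varphi$ is in $O$.
If $\varphi \in O$, then $\Box\varphi \in \Gamma_m$, so $\Box\varphi \in X$.
If $\neg\varphi \in O$, then $\neg\Box\varphi \in \Gamma_m$, so $\Box\varphi \notin X$.
The remaining case holds by the choice of the order.

2. The formula $0=1$ is not harmless for a satisfiable set.
So Procedure 2 is entered if $T$ is inconsistent.
Conversely, suppose that it is entered.
By clause 1 and $\Sigma_1$-completeness, $T$ decides every controlled atom of $\Gamma_m \cup \{\psi\}$ in accordance with $X$.
Each member of $\Gamma_m$ is a theorem of $T$ or, since $\C$ is basic, a controlled formula true under $X$.
So $T$ proves all of $\Gamma_m \cup \{\psi\}$, which is not satisfiable over $X$.
Hence $T$ is inconsistent.
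\end{proof}

Since $T$ is consistent, Procedure 2 is never actually entered, and $\Prf$ agrees with $\Proof$ at standard numbers.
Since Procedure 2 outputs all formulas, Claim \ref{RCl1}.2 gives the second condition on $\Prf$.
Thus $\PRR(x)$ is a Rosser provability predicate.
By (R1) and (R3), every $\Gamma_m$ is regular, and the robustness tests in the actual computation all succeed.

\begin{cl}\label{RCl2}
If the premises of an instance of a rule of $\C$ are provable in $T$, then its conclusion $\theta$ is provable in $\PA$.
\end{cl}
\begin{proof}
We have $\theta \in \Gamma_m$ for some standard $m$.
Argue in $\PA$.
If Procedure 2 is entered, then this happens at a stage $\geq m$.
So $X$ satisfies $\theta$, and $\theta$ holds by Claim \ref{RCl1}.1.

Otherwise $T$ is consistent, and $\PRR(x)$ is equivalent to $\Prov(x)$ for all formulas $x$.
Then the boxed premises, the boxed tautologies, $\mathrm{P}$, and the instances of $\mathrm{K}$ hold.
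So do the instances of $4$, by $\Sigma_1$-completeness applied to $\PRR(\gn{\varphi})$.
Since the rule is basic, $\theta$ is a t.c.\ of a fixed finite set of these formulas, and so it holds.
\end{proof}

Hence $\PRR(x)$ satisfies $\C$.
Every theorem of $T$ lies in a regular set $\Gamma_m$, so we conclude as in Theorem \ref{Main}.
\end{proof}

By Proposition \ref{Strat}, Corollary \ref{BasicAC} and Theorem \ref{Rosser} apply with $\FP(\C) = \Thm(\C)$ to every consistent r.e.\ calculus that is both basic and stratified, provided for the latter that $\Ros$ is derivable.
This includes the theorems of \cite{KK} on $\lo{MN}$, $\lo{MNP}$, and $\lo{MND}$.
It also shows, for example, that for each $k \geq 1$ the monotonic logic
\[
\lo{MN} + \neg\bigl(\Box p_1 \land \dots \land \Box p_k \land \Box\neg(p_1 \land \dots \land p_k)\bigr)
\]
is the provability logic of a Rosser predicate satisfying $\mathbf{M}$.
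For $\lo{MN4}$ and $\lo{MNP4}$, the theorems of \cite{KK} amount to the equation $\FP(\C) = \Thm(\C)$, which we do not reprove.

\section{Arithmetical completeness of $\lo{EN4}$ and $\lo{ENP4}$}\label{Sec:EN4}

Here we show that the fixed-point lemma yields no new principles from $\mathbf{E}$ and $\mathbf{D3}$, and that it does once $\mathrm{C}$ is added.

\begin{thm}\label{EN4}
If $\C$ is $\{\RE,4\}$ or $\{\RE,4,\mathrm{P}\}$, then $\FP(\C) = \Thm(\C)$.
\end{thm}
\begin{proof}
Let $\mathfrak{B}$ be the Lindenbaum algebra of $\Thm(\C)$.
By an \emph{extension} we mean an algebra that contains $\mathfrak{B}$ as a subalgebra and satisfies $x \leq \Box x$ for all $x$ in the range of $\Box$.
Every extension validates $\C$.

Let $\mathfrak{G}_n$ be the Boolean algebra obtained from $\mathfrak{B}$ by freely adjoining elements $x_{i,k}$, for $1 \leq i \leq n$ and $k \in \omega$, subject to $x_{i,k} \leq x_{i,k+1}$.
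These elements are distinct and lie outside the subalgebra $\mathfrak{B}$.
If $a_1,\dots,a_n$ are in the range of $\Box$ in an extension, then $x_{i,k} \mapsto \Box^k a_i$ defines a Boolean homomorphism on $\mathfrak{G}_n$ fixing $\mathfrak{B}$.
We write it as $t \mapsto t(\vec{a})$.

\begin{cl}\label{ECl}
For any $t_1,\dots,t_n \in \mathfrak{G}_n$, there are an extension and elements $a_1,\dots,a_n$ in the range of its $\Box$ such that $a_i = \Box\, t_i(\vec{a})$ for all $i$.
\end{cl}
\begin{proof}
We use induction on $n$, the case $n=0$ being trivial.
Suppose first that, after renumbering, $t_n$ has one of the following forms, where $b \in \mathfrak{B}$ and $j<n$.
Define a homomorphism $h : \mathfrak{G}_n \to \mathfrak{G}_{n-1}$ fixing $\mathfrak{G}_{n-1}$ by the second column.
\[
\begin{array}{c|c|c}
t_n & h(x_{n,l}) & a_n\\ \hline
b & \Box^{l+1} b & \Box b\\
x_{n,k} & 1 & 1\\
x_{j,k} & x_{j,k+l+1} & \Box^{k+1} a_j\\
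t_j & x_{j,l} & a_j
\end{array}
\]
The induction hypothesis gives a solution $a_1,\dots,a_{n-1}$ for $h(t_1),\dots,h(t_{n-1})$.
Define $a_n$ by the third column.
Then $t(\vec{a}) = h(t)(a_1,\dots,a_{n-1})$ for all $t \in \mathfrak{G}_n$, so the first $n-1$ equations hold.
The last equation holds by inspection of each row.

Otherwise the $t_i$ are pairwise distinct, lie outside $\mathfrak{B}$, and differ from all $x_{j,k}$.
We may then extend $\Box$ from $\mathfrak{B}$ to $\mathfrak{G}_n$ by
\[
\Box t_i = x_{i,0}, \qquad \Box x_{i,k} = x_{i,k+1}, \qquad \Box y = 1 \ \text{ for all other } y \notin \mathfrak{B}.
\]
Every value $z$ of this operation satisfies $z \leq \Box z$, so we have an extension.
The elements $a_i = x_{i,0}$ form a solution.
\end{proof}

Let $S = \{q_j \leftrightarrow B_j\}_j$ witness $A \in \FP(\C)$, and let $\Box D_1,\dots,\Box D_n$ be all boxed subformulas of the $B_j$.
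Map each subformula $D$ of a member of $S$ to an element $D^* \in \mathfrak{G}_n$, respecting the Boolean connectives, by
\[
(\Box D_i)^* = x_{i,0}, \qquad q_j^* = B_j^*, \qquad p^* = [p] \ \text{ for the other variables}.
\]
Apply Claim \ref{ECl} to $t_i = D_i^*$.
Give $q_j$ the value $B_j^*(\vec{a})$ and every other variable $p$ the value $[p]$.
By induction, each such $D$ has the value $D^*(\vec{a})$.
Thus the members of $S$ have the value $1$, and hence so does $A$.
Since $A$ contains no unknowns, its value is $[A]$, and $A \in \Thm(\C)$.
\end{proof}

Both calculi are basic, and $\Ros$ is derivable from $\RE$ and $\mathrm{P}$.
Corollary \ref{BasicAC} and Theorem \ref{Rosser} give the following.

\begin{cor}[The arithmetical completeness of $\lo{EN4}$ and $\lo{ENP4}$]\leavevmode
\begin{enumerate}
\item There is a $\Sigma_1$ provability predicate $\PR(x)$ of $T$ satisfying $\mathbf{E}$ and $\mathbf{D3}$ such that $\PL(\PR) = \lo{EN4}$.
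\item There is a Rosser provability predicate $\PRR(x)$ of $T$ satisfying $\mathbf{E}$ and $\mathbf{D3}$ such that $\PL(\PRR) = \lo{ENP4}$.
\end{enumerate}
\end{cor}

Kurahashi \cite{Kur25} proved that $\mathbf{E}$, $\mathrm{C}$, and $\mathbf{D3}$ imply $T \nvdash \neg\PR(\gn{0=1})$.
The next theorem is a formalized version of this result that does not assume $\mathbf{E}$.

\begin{thm}[The arithmetical incompleteness of $\lo{ECN4}$]
If $\PR(x)$ is a provability predicate with $\lo{ECN4} \subseteq \PL(\PR)$, then $\Box\neg\Box\bot \to \Box\bot$ belongs to $\PL(\PR)$.
Consequently, $\lo{ECN4}$ is not the provability logic of any provability predicate.
\end{thm}
\begin{proof}
Let $\C$ consist of the theorems of $\lo{ECN4}$, taken as axioms.
Let $F$ be $q \leftrightarrow \neg\Box\bot$, let $G$ be $q \land F$, and let
\[
S = \{\, q \leftrightarrow (\neg\Box\bot \land \neg\Box G) \,\}.
\]
We reason in $\C$ from $S$.
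We have $\neg(G \land \Box G)$, and so $\Box\neg(G \land \Box G)$ by $\Nec$.
In $\lo{ECN4}$, the formula $\Box G$ implies $\Box(G \land \Box G)$, and $\Box B \land \Box\neg B$ implies $\Box\bot$.
Hence $\Box G \to \Box\bot$.
Together with $S$ this gives $F$, and then $\Box F$.
Since $\neg\Box\bot \land F$ is tautologically equivalent to $G$, the logic $\lo{ECN4}$ contains $\Box\neg\Box\bot \land \Box F \to \Box G$.
We obtain $\Box\neg\Box\bot \to \Box\bot$.

The first assertion now follows from Proposition \ref{Sound}.
The two-element algebra with $\Box x = x$ validates $\lo{ECN4}$ and refutes this formula, which gives the second.
\end{proof}

\section{Arithmetical completeness of $\lo{END4}$ and $\lo{MND4}$}\label{Sec:MND4}

No provability predicate satisfies $\RE$, $4$, and $\mathrm{D}$ together \cite{Kur25}; for $\RM$ see also \cite{Kur21}.
A predicate may nevertheless verify all theorems of $\lo{END4}$ or $\lo{MND4}$, since this requires the rule only for premises provable in the modal logic.

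Let $(L,\mathrm{R})$ be $(\lo{END4},\RE)$ or $(\lo{MND4},\RM)$.
Let $\C_L$ consist of $\mathrm{D}$, $4$, and those instances of $\mathrm{R}$ whose premise belongs to $L$.
This calculus is r.e.\ and basic, and $\Ros$ is derivable in it from $\Nec$ and $\mathrm{D}$.
The formulas derivable from $\Gamma$ in $\C_L$ are those obtained from $\Gamma \cup L$ by $\MP$ and $\Nec$.

\begin{thm}\label{MND4}
For $L \in \{\lo{END4},\lo{MND4}\}$, we have $\FP(\C_L) = L$.
\end{thm}
\begin{proof}
Let $S$ witness $A \in \FP(\C_L)$.
Let $\theta = \bigwedge S$, and let $n$ be its modal depth.
For $d \leq n$, let $\Phi_d$ be the set of Boolean combinations of the variables of $\theta$ and the boxed subformulas of $\theta$ of modal depth at most $d$.
Each $\Phi_d$ is finite up to tautological equivalence.
For a formula $C$, let $\exists C$ be the disjunction of all formulas obtained by assigning $\top$ or $\bot$ to each unknown and substituting these values for its occurrences outside boxes.
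Then $C \to \exists C$ is a tautology, and so is $\exists\theta$, because $S$ is guarded.

Consider sequences $(C_0,\dots,C_n)$ with $C_d \in \Phi_d$.
For $d \leq n+1$, let $L_d$ be the least set that contains $L$, is closed under $\MP$ and $\mathrm{R}$, and contains $\Box E$ whenever it contains $C_j \to E$ for some $j<d$.
Thus $L_0 = L$.
Each $L_d$ is closed under $\Nec$, by $\mathrm{R}$ and $\Box\top \in L$.
Every member of $L_d$ is a t.c.\ of members of $L_d$ that are Boolean combinations of boxed formulas.
So $L_d$ is closed under substitution of constants for the unknowns outside boxes, and hence:
\begin{equation}\label{Flip}
\text{if } C \to E \in L_d \text{ and no unknown is an atom of $E$, then } \exists C \to E \in L_d.
\end{equation}

Call the sequence \emph{admissible} if
\begin{itemize}
\item $C_n \to \theta$ is a tautology,
\item $\exists C_d \in L_d$ for $0 \leq d \leq n$, and
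\item $C_d \to C_{d-1} \in L_d$ for $1 \leq d \leq n$.
\end{itemize}
The sequence $(\top,\dots,\top,\theta)$ is admissible.
Fix an admissible sequence that is minimal with respect to componentwise tautological implication.

\begin{cl}\label{DCl}
For each $d \leq n$, every member of $L_{d+1}$ that is in $\Phi_d$ or contains no unknowns belongs to $L_d$.
\end{cl}
\begin{proof}
We use induction on $d$.
By the induction hypothesis, $\bot \notin L_d$.
Call a formula \emph{low} if it contains no unknowns, or if $d \geq 1$ and it is in $\Phi_{d-1}$.
We first show:
\begin{equation}\label{Low}
\text{if $E$ is low and } C_d \to E \in L_d, \text{ then } \Box E \in L_d.
\end{equation}
If $E$ contains no unknowns, then $E \in L_d$ by (\ref{Flip}), and we apply $\Nec$.
Suppose $E \in \Phi_{d-1}$.
By admissibility and (\ref{Flip}), $L_d$ contains $\exists(C_{d-1} \land E)$.
This formula is in $\Phi_{d-1}$, so it belongs to $L_{d-1}$ by the induction hypothesis.
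Replacing $C_{d-1}$ by $C_{d-1} \land E$ can only enlarge the sets $L_j$, and therefore gives another admissible sequence.
By minimality, $C_{d-1} \to E$ is a tautology.
Hence $\Box E \in L_d$, which proves (\ref{Low}).

In the Lindenbaum algebra of $L_d$, let $c = [C_d]$.
By (\ref{Flip}) and $\exists C_d \in L_d$, we have $c \neq 0$, and $c \land \Box x = 0$ implies $\Box x = 0$.
Define
\[
\Box' x = \begin{cases} 1 & \text{if } c \leq x,\\ 0 & \text{if } c \land x = 0,\\ \Box x & \text{otherwise.}\end{cases}
\]
Clearly $\Box' 1 = 1$.
The operation $\Box'$ satisfies $\mathrm{D}$, and it is monotone if $\Box$ is.
It also satisfies $4$.
Indeed, if $y = \Box' x$ is neither $0$ nor $1$, then $y = \Box x$, so $c \land y \neq 0$.
Then $\Box' y$ is $1$ or $\Box\Box x$, and in either case $y \leq \Box' y$.
Thus $\Box'$ validates $L$ and $\mathrm{R}$.

If $E$ is low, then $\Box'[E] = \Box[E]$.
For $c \leq [E]$ this is (\ref{Low}), and for $c \land [E] = 0$ it follows from (\ref{Low}) applied to $\neg E$, together with $\mathrm{D}$.
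Now evaluate formulas using $\Box'$, giving each variable $p$ the value $[p]$.
By induction on formulas, each $E$ that is in $\Phi_d$ or contains no unknowns has the value $[E]$.
In particular, for $j \leq d$ the value of $C_j$ is $[C_j] \geq c$.
So if $C_j \to E$ has the value $1$, then $\Box E$ has the value $1$.
It follows that all members of $L_{d+1}$ have the value $1$, and this proves the claim.
\end{proof}

The set $\{E \mid C_n \to E \in L_{n+1}\}$ contains $S \cup L$ and is closed under $\MP$ and $\Nec$.
So it contains $A$.
By (\ref{Flip}), $A \in L_{n+1}$, and by Claim \ref{DCl}, $A \in L$.
\end{proof}

Theorem \ref{Rosser} now applies to $\C_L$.

\begin{cor}[The arithmetical completeness of $\lo{END4}$ and $\lo{MND4}$]
For $L \in \{\lo{END4},\lo{MND4}\}$, there is a Rosser provability predicate $\PRR(x)$ of $T$ such that $\PL(\PRR) = L$.
\end{cor}

This answers both parts of \cite[Problem 7.2]{KK} affirmatively.
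That paper takes only $\bot$, $\to$, and $\Box$ as primitive, but this makes no difference: by $\RE$, our $\lo{MND4}$ is a definitional extension of the logic considered there.

\section{Future Work}\label{Sec:FW}

Corollary \ref{Char} is exact for provability predicates of unrestricted complexity, and for $\Sigma_1$ predicates when $T$ is not $\Sigma_1$-sound.
When $T$ is $\Sigma_1$-sound, Corollaries \ref{BasicAC} and \ref{Sigma} cover basic calculi, stratified calculi with $\RE$, and extensions of $\GL$.
Proposition \ref{Counter} shows that the disjunction property of the logic is not sufficient in general.
We have not found a criterion covering all cases.

\begin{prob}
For $\Sigma_1$-sound $T$, characterize the r.e.\ logics of the form $\PL(\PR)$ with $\PR(x)$ a $\Sigma_1$ provability predicate.
\end{prob}

By Corollary \ref{BasicAC}, the logic of all provability predicates satisfying $\mathbf{E}$, $\mathrm{C}$, and $\mathbf{D3}$ is $\FP(\{\RE,\mathrm{C},4\})$, and it is attained by a single $\Sigma_1$ predicate.
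We know that it properly contains $\lo{ECN4}$, but we have no axiomatization that avoids fixed points.

\begin{prob}
Is $\FP(\{\RE,\mathrm{C},4\})$ finitely axiomatizable over $\lo{ECN4}$? Is it decidable?
\end{prob}

\end{document}
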